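\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\rb}{\bar\rho}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Stability of the isothermal atmosphere]{The viscous heat-conducting atmosphere of infinite height: nonlinear stability of the barometric equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

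\begin{document}

\begin{abstract}
We study an ideal, viscous, heat-conducting gas that fills the region above a flat ground and is subject to uniform gravity. The ground is either a plane or a torus, and there is no upper boundary. The equilibrium density is given by the barometric formula. It decays exponentially with height, so that both the inertia and the damping of the density degenerate at infinity. We prove that this equilibrium is nonlinearly asymptotically stable for the three-dimensional Navier--Stokes--Fourier system, with no symmetry assumption and no restriction on the size of the physical constants. Small perturbations generate unique global strong solutions, the ratio of the density to the equilibrium density converges uniformly at all heights, and the velocity and temperature perturbations are $o(1/t)$ in $W^{1,\infty}$. For constant viscosities we show that the power $t^{-1}$ cannot be improved in our class of data.
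\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in Eulerian coordinates}

The gas occupies $\Omega=\Sigma\times(0,\infty)$, where $\Sigma$ is either $\mathbb R^2$ or a flat torus $\mathbb T^2$ with arbitrary periods. Points of $\Omega$ are written $x=(x_*,z)$. The density $\rho$, velocity $u$, and temperature $\theta$ obey
\begin{equation}\label{nsf}
\begin{cases}
\p_t\rho+\dv(\rho u)=0&\text{in }\Omega,\\
\rho(\p_tu+u\cdot\nabla u)+\nabla(R\rho\theta)=\dv\mathbb S-g\rho e_3&\text{in }\Omega,\\
c_v\rho(\p_t\theta+u\cdot\nabla\theta)+R\rho\theta\dv u=\dv(\kappa(\theta)\nabla\theta)+\mathbb S:\nabla u&\text{in }\Omega,\\
u=0,\quad\theta=\bar\theta&\text{on }\{z=0\},
\end{cases}
\end{equation}
with initial data $(\rho_0,u_0,\theta_0)$. Here $R,c_v,g,\bar\theta$ are positive constants, and the viscous stress is
\[
\mathbb S=\mathbb S(\theta,\nabla u)=\mu(\theta)\Big(\nabla u+\nabla u^T-\frac23\dv u\,I\Big)+\mu_b(\theta)\dv u\,I.
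\]
We assume that $\mu>0$, $\mu_b\ge0$, and $\kappa>0$ are real analytic on $(0,\infty)$. This covers constant coefficients, the hard-sphere law $\sqrt\theta$, and Sutherland's law. As in the kinetic theory of dilute gases, the coefficients do not depend on the density.

\subsection{Equilibria}

For $u=0$ and $\theta=\bar\theta$, the system reduces to the hydrostatic balance, whose solutions are given by the barometric formula $\rho=\rho_*\exp(-gz/R\bar\theta)$ with $\rho_*>0$. We fix one of them and take $R\bar\theta/g$, $(R\bar\theta)^{1/2}$, $\rho_*$, and $\bar\theta$ as the units of length, velocity, density, and temperature. After renaming the remaining coefficients we have $R=g=\bar\theta=1$, and the equilibrium is
\begin{equation}\label{equil}
(\rho,u,\theta)=(\rb,0,1),\qquad\rb(z)=e^{-z}.
\end{equation}
This state is known as the isothermal atmosphere.

\subsection{History and known results}

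The linear oscillations of a dissipative isothermal atmosphere are a classical subject. Yanowitch \cite{Y} and Lyons and Yanowitch \cite{LY} showed that the exponential growth of the kinematic viscosity makes the upper atmosphere both absorb and reflect waves. They selected solutions by requiring finite dissipation in each vertical column.

The nonlinear stability theory for gases in a potential field goes back to Matsumura and Nishida \cite{MN}, who treated the half-space and exterior domains with a potential that is small in a Sobolev space. Large potentials were considered by Matsumura and Padula \cite{MP}, and for barotropic flow in $\mathbb R^3$ by Matsumura and Yamagata \cite{MY}, Li and Matsumura \cite{LM}, and Li, Zhang, and Zhao \cite{LZZ}. Recently, Ni, Wang, and Zhang \cite{NWZ} obtained optimal decay rates for small potentials in homogeneous Besov spaces, and Deguchi \cite{De} proved stability for the heat-conducting system in exterior domains under small forces. Jang, Tice, and Wang \cite{JTW} proved the stability of barotropic layers of finite depth under uniform gravity, with a free upper surface held at positive pressure. In all of these works the reference density has a positive lower bound.

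Less is known when the equilibrium contains vacuum. Feireisl and Petzeltov\'a \cite{FP} proved convergence in Lebesgue norms for barotropic weak solutions with adiabatic exponent larger than $3/2$. For equilibria that end at a vacuum free boundary we refer to Okada \cite{O} in one dimension, to Luo, Xin, and Zeng \cite{LXZ} in spherical symmetry, and to Liu, Titi, and Xin \cite{LTX} for a multidimensional atmosphere in the hydrostatic approximation. For the unforced heat-conducting system with vacuum at infinity, see Wen and Zhu \cite{WZ} and Li and Xin \cite{LX}.

None of these results applies to \eqref{equil}, where the potential is unbounded and the density is positive but tends to zero. We are not aware of an earlier global existence or nonlinear stability theorem near \eqref{equil} in more than one dimension.

\section{Reformulation and main results}

\subsection{Reformulation in Lagrangian coordinates}

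Let $X(t,x)=x+\xi(t,x)$ be the flow of $u$. We set
\[
v=u\circ X,\quad\tau=\theta\circ X-1,\quad U=(v,\tau),\quad\xi=\int_0^tv,\quad\A=(\nabla X)^{-T},\quad J=\det\nabla X.
\]
We write $\nabla_\A$ and $\dv_\A$ for the operators in which $\p_i$ is replaced by $\A_{ij}\p_j$, and $\mathbb S_\A=\mathbb S(1+\tau,\nabla_\A v)$. The continuity equation states that $\rho\circ X=\rho_0/J$. We measure the density against the equilibrium at the displaced point:
\begin{equation}\label{sigma}
\sigma=\Big(1-\frac{\rb}{\rho}\Big)\circ X=1-(1-\sigma_0)e^{-\xi_3}J,\qquad\sigma_0=1-\frac{\rb}{\rho_0}.
\end{equation}
To first order, $\rb\sigma$ is the density perturbation of \cite{JTW}.

Let $\mu_0=\mu(1)$, $\kappa_0=\kappa(1)$, and $\nu_0=\frac43\mu(1)+\mu_b(1)>\mu_0$, and define
\[
Lv=\mu_0\Delta v+(\nu_0-\mu_0)\nabla\dv v,\qquad Dv=v_3-\dv v=-\rb^{-1}\dv(\rb v).
\]
Since $\nabla(\rho\theta)+\rho e_3=\rho\big(\theta\nabla\log(\rho/\rb)+\nabla\theta-(\theta-1)e_3\big)$, the system \eqref{nsf} becomes
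\begin{equation}\label{pert}
\begin{cases}
\p_t\sigma-Dv=G^1,\\
\rb\p_tv-Lv+\rb\nabla\sigma+\nabla(\rb\tau)=G^2,\\
c_v\rb\p_t\tau-\kappa_0\Delta\tau+\rb\dv v=G^3,\\
U|_{z=0}=0,\qquad(\sigma,U)|_{t=0}=(\sigma_0,U_0).
\end{cases}
\end{equation}
Here $U_0=(u_0,\theta_0-1)$ and
\begin{equation}\label{G}
\begin{split}
G^1&=(1-\sigma_0)\mathcal Q-Dv,\qquad\mathcal Q=e^{-\xi_3}J(v_3-\dv_\A v)=-\p_t(e^{-\xi_3}J),\\
G^2&=(1-\sigma_0)J\dv_\A\mathbb S_\A-Lv-\rb\Big(\frac{1+\tau}{1-\sigma}\nabla_\A\sigma-\nabla\sigma+\nabla_\A\tau-\nabla\tau\Big),\\
G^3&=(1-\sigma_0)J\big(\dv_\A(\kappa(1+\tau)\nabla_\A\tau)+\mathbb S_\A:\nabla_\A v\big)-\kappa_0\Delta\tau\\
&\quad-\rb\big((1+\tau)\dv_\A v-\dv v\big).
\end{split}
\end{equation}
We will also use the divergence form of the momentum and temperature equations,
\begin{equation}\label{divform}
\begin{split}
\rho_0\p_tv&=\dv\big(J\mathbb S_\A\A-\rho_0(1+\tau)\A\big)-\rho_0e_3,\\
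c_v\rho_0\p_t\tau&=\dv\big(J\kappa(1+\tau)\A^T\A\nabla\tau\big)+J\mathbb S_\A:\nabla_\A v-\rho_0(1+\tau)\dv_\A v.
\end{split}
\end{equation}

\subsection{Main results}

We call $(\rho,u,\theta)$ a \emph{strong solution} on $[0,T]$ if $\rho,\theta>0$, all derivatives of first order and $\nabla^2(u,\theta)$ lie in $L^2_{\rm loc}([0,T]\times\overline\Omega)$, the system \eqref{nsf} and the initial conditions hold, and
\begin{gather}
\log(\rho/\rb),\,u,\,\log\theta\in L^\infty((0,T)\times\Omega),\qquad\nabla(u,\theta)\in L^r((0,T)\times\Omega)\ \text{ for all }2<r\le\infty,\label{class1}\\
z|\nabla(u,\theta)|\to0\ \text{ as }z\to\infty,\text{ uniformly in }(t,x_*).\label{class2}
\end{gather}
Condition \eqref{class2} serves as the upper boundary condition: no stress or heat flux is applied at infinity. On $\mathbb T^2$ it implies the finite dissipation condition of \cite{Y}. The values of $u$ and $\theta$ at infinity are not prescribed.

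We measure the data by
\begin{equation}\label{eps}
\ep=\|\rb\sigma_0\|_{L^1(\Omega)}+\|(1+z)\nabla\sigma_0\|_{H^2(\Omega)}+\|(1+z)\nabla(u_0,\theta_0)\|_{H^3(\Omega)}.
\end{equation}
We set $r_\infty=1$ if $\Sigma=\mathbb R^2$, and $r_\infty=\int_\Omega\rho_0/\int_\Omega\rb$ if $\Sigma=\mathbb T^2$.

\begin{theorem}\label{main}
There exist $\ep_0,C>0$, depending only on $\Sigma,c_v,\mu,\mu_b,\kappa$, with the following property. Suppose that $u_0=0$ and $\theta_0=1$ on $\{z=0\}$ and that $\ep\le\ep_0$. Then \eqref{nsf} has a global solution, which on each interval $[0,T]$ is the unique strong solution with these data. Moreover, the following hold.
\begin{enumerate}
\item The function $\varphi(t)=\sup_{t'\ge t}\|(u,\theta-1)(t')\|_{W^{1,\infty}(\Omega)}$ satisfies
\begin{equation}\label{dec1}
\varphi(0)+\int_0^\infty\varphi(t)\,dt\le C\ep.
\end{equation}
In particular, $\varphi(t)\le C\ep/(1+t)$, and $t\varphi(t)\to0$ as $t\to\infty$.
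\item The density satisfies
\begin{equation}\label{dec2}
\Big\|\frac{\rho(t)}{\rb}-r_\infty\Big\|_{L^\infty(\Omega)}\le C\int_t^\infty\varphi,\qquad\|\rho(t)-r_\infty\rb\|_{L^\infty(\Omega)}\le C\ep\,\frac{\log(2+t)}{1+t}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The boundary values are the only compatibility condition, and the perturbation may carry nonzero mass. By \eqref{dec1}, every particle travels a total distance of at most $C\ep$. By \eqref{dec1} and \eqref{dec2}, the specific entropy $c_v\log\theta-\log\rho$ stays within $O(\ep)$ of its equilibrium value at all heights and times.
\end{remark}

The second result shows that the power of $t$ in the decay of $\varphi$ is optimal, and that $\rho/\rb$ need not converge at any algebraic rate. We do not claim that the logarithm in \eqref{dec2} is necessary.

\begin{theorem}\label{sharp}
Suppose that $\mu$ and $\mu_b$ are constant, and let $3/2<\alpha<2$. There exist smooth data with $u_0=0$, $\theta_0=1$, and $\ep$ arbitrarily small, and a constant $c>0$, such that for all large $t$,
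\[
\Big\|\frac{\rho(t)}{\rb}-r_\infty\Big\|_{L^\infty(\Omega)}\ge\frac c{(\log t)^\alpha}\quad\text{and}\quad\int_t^\infty\|u\|_{W^{1,\infty}(\Omega)}\ge\frac c{(\log t)^\alpha}.
\]
\end{theorem}

\subsection{Strategy and plan of the paper}

A density perturbation at height $z$ relaxes at the rate $\rb(z)/\nu_0$. At time $t$ the layer near $z=\log t$ is therefore still adjusting, and this produces velocity gradients of size up to $1/t$. That rate just fails to control the flow map. We obtain integrability by summing over the layers, each of which is active during one unit of $\log t$.

\textbf{Function spaces:} Our norms are summable over unit layers in $z$, summable over unit intervals of $\log t$, and integrable in the horizontal frequency $k$. We prove a maximal regularity estimate in these norms and solve \eqref{pert} by contraction. Global Lagrangian fixed points based on estimates that are integrable in time appear in \cite{DHMT}. Norms that are integrable in the frequency are used in \cite{DLSS}, and weighted H\"older norms in time are treated in \cite{Lu}.

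\textbf{Localization of the resolvent:} We show that the resolvent couples layers $i$ and $j$ with strength at most $e^{-a|i-j|}+|k|e^{-a|k||i-j|}$ for $|k|\le1$. This is summable uniformly in $k$, which is what allows $\Sigma=\mathbb R^2$. The exponential weights of Combes and Thomas \cite{CT} give the decay rates, and a second-order resolvent expansion gives the factor $|k|$.

\textbf{Bounded variation:} Integrability in time follows once the resolvent has bounded variation near $\lambda=0$. For this we recover the density by testing the momentum equation against solutions of a divergence equation. This is Bogovski\u\i's construction \cite{Bo}, which is combined with conservation of mass in the dissipation estimates of \cite{JTW}. It shows that the variation at $|\lambda|=e^{-n}$ comes from heights near $n$, apart from one mode, the mass of a column, which contributes near $|\lambda|=|k|^2$.

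Section \ref{sec_pre} collects preliminary estimates. Section \ref{sec_res} treats the resolvent, and Section \ref{sec_lin} treats the linear evolution. Theorems \ref{main} and \ref{sharp} are proved in Section \ref{sec_proof}. The appendix contains a multiplier lemma in the time variable.

\subsection{Definitions and terminology}

\textbf{Constants:} A constant is \emph{universal} if it depends only on $\Sigma,c_v,\mu,\mu_b,\kappa$. We write $A\ls B$ if $A\le CB$ with $C$ universal. In particular, $C$ never depends on $k$ or $\lambda$.

\textbf{Horizontal frequencies:} We write $f=\int_\Gamma e^{ik\cdot x_*}\hat f(k,z)\,dk$, where $\Gamma$ is $\mathbb R^2$ with Lebesgue measure or the dual lattice of $\mathbb T^2$ with counting measure. At a fixed frequency we omit the hats, write $'$ for $\p_z$, and let $\nabla=(ik,\p_z)$. The horizontal part of a vector $v$ is $v_*$. We set
\[
\|a\|_\Gamma=\int_\Gamma|a|+\sup_{0<|E|<\infty}|E|^{-1/2}\int_E|a|.
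\]
Then $\|a*b\|_\Gamma\le\|a\|_\Gamma\|b\|_\Gamma$. The norm is bounded by that of $L^1\cap L^2$, it controls each $L^p$ norm with $1\le p<2$, and it is finite for $1_{0<|k|\le1}|k|^{-1}$.

\textbf{Heights:} Let $K_j=(j,j+1)$ for $j\ge0$. We write $\|\cdot\|$ and $\|\cdot\|_{K_j}$ for the $L^2$ norms on $(0,\infty)$ and $K_j$, and $\av h=\int_0^\infty\rb h\,dz$. If $v(0)=0$, then
\begin{equation}\label{mass}
\av{Dv}=-ik\cdot\av{v_*}.
\end{equation}
Let $\mathfrak s$ be the space of sequences $(a_j)_{j\in\mathbb Z}$ with $ja_j\to0$ as $|j|\to\infty$ and
\[
|a|_{\mathfrak s}=\sum_j|a_j|+\sup_j(1+|j|)|a_j|<\infty.
\]
Sequences indexed by $j\ge0$ are extended by zero. The triangle inequality for $|j|$ shows that $\mathfrak s$ is an algebra under convolution.

\textbf{Time:} Let $I_n=[e^n,e^{n+1}]$ for $n\in\mathbb Z$. For $f$ on $(0,\infty)$ with values in a Banach space, set
\begin{gather*}
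[f]_n=\sup_{I_n}\|f\|+e^{n/2}\sup_{t\ne t'\in I_n}\frac{\|f(t)-f(t')\|}{|t-t'|^{1/2}},\\
\|f\|_\B=\sup_{n\in\mathbb Z}[f]_n,\qquad\|f\|_\T=\|f\|_\B+\sum_{n\ge0}e^n[f]_n.
\end{gather*}
Bounded bilinear maps send $\B\times\B$ to $\B$ and $\B\times\T$ to $\T$. The operator $\int_0^t$ maps $\T$ to $\B$, and $\|f(t)\|\ls\|f\|_\T/(1+t)$.

\textbf{Space-time norms:} For $\mathcal X\in\{\B,\T\}$ we define Banach spaces by
\begin{gather*}
\|f\|_{Z_{\mathcal X}}=\Big\|\,\big|\big(\|\hat f(k)\|_{\mathcal X(L^2(K_j))}\big)_j\big|_{\mathfrak s}\Big\|_\Gamma,\qquad\|f\|_{Z^1_{\mathcal X}}=\|f\|_{Z_{\mathcal X}}+\|\nabla f\|_{Z_{\mathcal X}},\\
\|f\|_{W_{\mathcal X}}=\big\|\,\|\hat f(k)\|_{\mathcal X(L^\infty(0,\infty))}\big\|_\Gamma+\|\nabla f\|_{Z_{\mathcal X}}.
\end{gather*}
The same symbols are used for vector-valued functions. Let $\mathcal V$ consist of the $U$ that vanish at $z=0$ and have $\|U\|_{\mathcal V}=\|\nabla U\|_{Z^1_\T}<\infty$.

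The forcing terms lie in two further spaces. The space $\F$ consists of the $f$ with $\hat f=(|k|-\p_z)\hat F$ for some $F\in Z^1_\T$. Such an $F$ is unique, and we set $\|f\|_\F=\|F\|_{Z^1_\T}$. The space $\mathcal S$ has the norm
\[
\|h\|_{\mathcal S}=\|h\|_{W_\T}+\big\|1_{0<|k|\le1}|k|^{-1}\|\av{\hat h(k)}\|_\T\big\|_\Gamma.
\]
Finally, the solution space $\mathcal E$ has the norm
\[
\|(\sigma,U)\|_{\mathcal E}=\|\sigma\|_{W_\B}+\|\rb\nabla\sigma\|_\F+\|U\|_{\mathcal V}.
\]

\section{Preliminaries}\label{sec_pre}

We begin with a class of operators that act on the spaces above. We then prove the product rules, solve $D\zeta=h$, and estimate the data and the nonlinear terms.

\subsection{Almost diagonal operators}

A \emph{profile} is a nonnegative sequence $d\in\mathfrak s$, which may depend on $k$, with $|d|_{\mathfrak s}\ls1$. Universal multiples, sums, reflections, and convolutions of profiles are profiles, and so is $be^{-b|j|}$ for $0<b\le1$. The letter $d$ denotes a profile that may change from line to line.

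Let $\mathsf H^0=L^2(0,\infty)$, and let $\mathsf H^1$ be $H^1(0,\infty)$ with the norm $\|y'\|+(1+|k|)\|y\|$. Fix $\chi\in C_c^\infty(-1,1)$ such that $\chi_j=\chi(\cdot-j)$ satisfy $\sum_j\chi_j^2=1$. An operator $B$ is \emph{almost diagonal} on $\mathsf H^r$ if
\[
\|\chi_iB\chi_j\|_{\mathsf H^r\to\mathsf H^r}\le d_{i-j}.
\]
When $r$ is not mentioned we mean $r=0$, and then $\chi_j$ may be replaced by $1_{K_j}$. Inserting $\sum\chi_l^2=1$ shows that products of almost diagonal operators are almost diagonal. An almost diagonal family indexed by $k$ is bounded on $Z_{\mathcal X}$.

By Schur's test, an operator whose kernel is $\ls be^{-b|z-z'|}$ is almost diagonal, uniformly in $b>0$. This applies to $bH_b$ and $bE_b$, where
\[
H_by(z)=\int_0^ze^{-b(z-z')}y(z')\,dz',\qquad E_by(z)=\int_z^\infty e^{-b(z'-z)}y(z')\,dz'.
\]
These operators invert $b+\p_z$ and $b-\p_z$, and
\begin{equation}\label{conj}
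e^{az}H_be^{-az}=H_{b-a},\qquad e^{az}E_be^{-az}=E_{b+a}.
\end{equation}
We abbreviate $H=H_{|k|}$. If $U=HY$, then $\nabla U=(ikHY,\,Y-|k|HY)$ and $U''=Y'-|k|U'$. Thus $\nabla U$ is an almost diagonal image of $Y$, and $\nabla^2U$ is an almost diagonal image of $(Y',|k|Y)$. It follows that $H$ is an isomorphism from $Z^1_\T$ onto $\mathcal V$.

\subsection{Products}

\begin{lemma}\label{prod}
The following inclusions are continuous.
\begin{enumerate}
\item $Z^1_{\mathcal X}\subset W_{\mathcal X}$, $\mathcal V\subset W_\T$, and $D\mathcal V\subset\mathcal S$.
\item $W_\B\cdot Z_\B\subset Z_\B$, $W_\B\cdot Z^1_\B\subset Z^1_\B$, and $W_\B\cdot W_\B\subset W_\B$. If either factor has the subscript $\T$, then so does the product.
\item The sets $\nabla Z^1_\T$, $\rb Z_\T$, $\rb W_\T$, $Z^1_\T\cdot Z_\B$, and $W_\B\cdot\F$ are contained in $\F$, and $\F\subset Z_\T$.
\end{enumerate}
\end{lemma}

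\begin{proof}
The first item follows from the Sobolev inequality on $K_j$, the bound $\sup|U|\le\sum_j\|U'\|_{K_j}$, and \eqref{mass}. Products become convolutions in $k$. By Minkowski's inequality and the convolution property of $\|\cdot\|_\Gamma$, it suffices to estimate the product of two functions with fixed frequencies. The second item then follows from H\"older's inequality and the Leibniz rule.

For the third item, note that $f\in\F$ whenever $f$ and $F=E_{|k|}f$ both lie in $Z_\T$. Indeed, $|k|F$ and $F'=|k|F-f$ are almost diagonal images of $f$. The identities $E_{|k|}(ikg)=ikE_{|k|}g$ and $E_{|k|}g'=|k|E_{|k|}g-g$ now give $\nabla Z^1_\T\subset\F$.

Next, if $a_j=\|f\|_{\T(L^2(K_j))}$, then $\|E_{|k|}f\|_{\T(L^2(K_i))}\le\sum_{j\ge i}a_j$, and
\[
\Big|\Big(\sum_{j\ge i}a_j\Big)_{i\ge0}\Big|_{\mathfrak s}\le2\sum_j(1+j)a_j.
\]
This handles $\rb Z_\T$ and $\rb W_\T$. It also handles $Z^1_\T\cdot Z_\B$, because $\sum(1+j)b_jc_j\le|b|_{\mathfrak s}|c|_{\mathfrak s}$.

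Finally, $f=(|k|-\p_z)F$ equals $\dv g$ with $g=-(ik|k|^{-1}F,F)\in Z^1_\T$, where the first entry is zero if $k=0$. For $a\in W_\B$ we then have $af=\dv(ag)-g\cdot\nabla a\in\F$.
\end{proof}

\subsection{The divergence equation}

Fix a real $\beta\in C_c^\infty(0,1)$ with $\av\beta=1$. For $0<|k|\le1$ we set
\begin{equation}\label{zk}
\zeta_k=(ik|k|^{-1}\beta,0),\quad\text{so that}\quad D\zeta_k=|k|\beta.
\end{equation}

\begin{lemma}\label{bog}
The following hold.
\begin{enumerate}
\item There is an almost diagonal operator $\mathcal R$ with $DH\mathcal Rh=h-1_{|k|\le1}\av h\beta$ for all $h\in L^2$.
\item Every $h\in\mathcal S$ can be written as $h=D\zeta+h_0(t)$, where $\zeta$ and $h_0$ depend linearly on $h$ and $\|\zeta\|_{\mathcal V}+\|h_0\|_\T\ls\|h\|_{\mathcal S}$. If $\Sigma=\mathbb R^2$, then $h_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=\max\{1,|k|\}$ and $h^\flat(z)=b\beta(bz)\int_0^\infty e^{-bz'}h(z')\,dz'$. Define
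\[
\zeta_3=E_b(h-h^\flat),\qquad\zeta_*=1_{|k|>1}\frac{ik}{|k|^2}\big((b-1)\zeta_3+h^\flat\big).
\]
Then $\zeta(0)=0$ and $\zeta_3'=b\zeta_3-h+h^\flat$, from which $D\zeta=h-1_{|k|\le1}\av h\beta$. For $p=0,1,2$ the maps $h\mapsto b^{-p}\p_z^ph^\flat$ have kernels $\ls be^{-b|z-z'|}$. Hence $b\zeta_3$ and $\nabla\zeta$ are almost diagonal images of $h$, and we may take $\mathcal Rh=(|k|+\p_z)\zeta$.

We use the same formulas for the second item. If $|k|>1$, one more differentiation shows that $\nabla^2\zeta$ is an almost diagonal image of $\nabla h$. If $|k|\le1$, then $\nabla\zeta_3=E_1\nabla(h-\av h\beta)$ and $\p_zE_1=E_1-1$, so $\nabla\zeta$ and $\nabla^2\zeta$ are controlled by $\nabla h$ and $\sup|h|$. For $0<|k|\le1$ we add $|k|^{-1}\av h\zeta_k$ to $\zeta$, and this is controlled by the second part of the $\mathcal S$ norm. For the zero mode on the torus we put $h_0=\av h$ and apply the construction to $h-h_0$.
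\end{proof}

\subsection{Estimates of the data and the nonlinearities}

\begin{lemma}\label{data}
The data satisfy $\|e^{-t}\sigma_0\|_{\mathcal S}+\|\sigma_0\|_{W_\B}+\|e^{-t}U_0\|_{\mathcal V}\ls\ep$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $|(\|f\|_{K_j})_j|_{\mathfrak s}\ls\|(1+z)f\|$ and $\|a\|_\Gamma\ls\|(1+|k|)^2a\|_{L^2(\Gamma)}$. With Plancherel's theorem this bounds the terms involving $\nabla\sigma_0$, $\nabla U_0$, and $\nabla^2U_0$. We also have
\begin{equation}\label{L1}
\sup_k\av{|\hat\sigma_0(k)|}\ls\|\rb\sigma_0\|_{L^1(\Omega)}\le\ep,
\end{equation}
which bounds the second part of the $\mathcal S$ norm. Finally, $\sup_z|\hat\sigma_0|\le|\av{\hat\sigma_0}|+\int_0^\infty|\hat\sigma_0'|$. Here $|\av{\hat\sigma_0}|$ is estimated by \eqref{L1} for $|k|\le1$ and by $\|k\hat\sigma_0\|$ for $|k|>1$.
\end{proof}

\begin{lemma}\label{nonlin}
Suppose that $\ep\le\delta$, where $\delta$ is below a small universal constant. Then \eqref{G} defines a map $G$ from the ball of radius $\delta$ in $\mathcal E$ to $\mathcal S\times\F\times\F$. It satisfies $G(0)=0$ and has Lipschitz constant $\ls\delta$.
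\end{lemma}

\begin{proof}
By Lemmas \ref{prod} and \ref{data}, the functions $\nabla\xi,\xi_3,\tau,\sigma,\sigma_0$ have norm $\ls\delta$ in the algebra $W_\B$. Let $a$ denote any analytic function of these quantities that vanishes at the origin, possibly a different one at each occurrence. Expanding in a power series, we see that $\|a\|_{W_\B}\ls\delta$ and that $a$ is a Lipschitz function of $(\sigma,U)\in\mathcal E$ with a universal constant.

The components of $G^2$ and $G^3$ are linear combinations of terms
\[
a\rb\nabla\sigma,\quad a\rb\nabla U,\quad a\nabla^2U,\quad(1+a)\nabla(a\nabla U),\quad(1+a)\nabla v\,\nabla v.
\]
Lemma \ref{prod} gives a bounded multilinear estimate in $\F$ for each of these, and each is at least quadratic.

Now write $G^1=(\mathcal Q-Dv)-\sigma_0\mathcal Q$. Both parts are sums of terms $av_3$ and $a\nabla v$, so they obey the required estimates in $W_\T$. It remains to treat their averages. The Piola identity $\p_j(J\A_{ij})=0$ gives $\mathcal Q=Dw$ with $w=e^{-\xi_3}J\A^Tv$. By \eqref{mass},
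\[
\av{\mathcal Q-Dv}=-ik\cdot\av{(w-v)_*}.
\]
The factor $k$ cancels the weight $|k|^{-1}$, and $w-v$ is a sum of terms $av\in W_\T$. For the other part, \eqref{L1} gives $\sup_k\|\av{\widehat{\sigma_0f}(k)}\|_\T\ls\ep\|f\|_{W_\T}$. We apply this to $\mathcal Q$ and its differences, and use $\|1_{0<|k|\le1}|k|^{-1}\|_\Gamma\ls1$.
\end{proof}

\section{Resolvent estimates}\label{sec_res}

Throughout this section the frequency $k$ is fixed, and all estimates are uniform in it.

\subsection{The resolvent problem in integral form}

For $Y=(y_*,y_3,y_4)\in L^2((0,\infty);\mathbb C^4)$ we let $U=(v,\tau)=HY$. Then $U(0)=0$, and an integration by parts gives $\|\nabla U\|=\|Y\|$. Define
\begin{gather*}
T_1Y=\rb^{1/2}(v,c_v^{1/2}\tau),\qquad T_2Y=\rb^{1/2}Dv,\qquad\I=T_1^*T_1,\qquad\K=T_2^*T_2,\\
(PY,\tilde Y)=\int_0^\infty\mu_0\nabla v:\overline{\nabla\tilde v}+(\nu_0-\mu_0)\dv v\,\overline{\dv\tilde v}+\kappa_0\nabla\tau\cdot\overline{\nabla\tilde\tau},\\
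(NY,\tilde Y)=\int_0^\infty\rb\big(\dv v\,\overline{\tilde\tau}-\tau\,\overline{\dv\tilde v}\big).
\end{gather*}
Thus $P\ge\min\{\mu_0,\kappa_0\}$ and $N^*=-N$. Taking $\tilde U\in C_c^\infty(0,\infty)$, we find that
\begin{equation}\label{diff}
\begin{aligned}
(|k|-\p_z)\I Y&=\rb(v,c_v\tau),&(|k|-\p_z)PY&=-(Lv,\kappa_0\Delta\tau),\\
(|k|-\p_z)\K Y&=(\rb\nabla Dv,0),&(|k|-\p_z)NY&=(\nabla(\rb\tau),\rb\dv v).
\end{aligned}
\end{equation}
Since $\rb^{1/2}H=H_{|k|+1/2}\rb^{1/2}$, the operators $T_1,T_2,\I,\K,P,N$ are almost diagonal. By \eqref{diff}, the last four are also almost diagonal on $\mathsf H^1$.

Because $\dv v=y_3+H(ik\cdot y_*-|k|y_3)$, we may split $P=P_0+P_1$ with $P_0=\operatorname{diag}(\mu_0,\mu_0,\nu_0,\kappa_0)$. The operator $P_1$ is a combination of $|k|H$, $|k|H^*$, and $|k|^2H^*H$ with bounded constant matrices as coefficients. Its kernel therefore satisfies
\begin{equation}\label{P1}
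|P_1(z,z')|\ls|k|e^{-|k||z-z'|}.
\end{equation}
After eliminating $\sigma$, the Laplace transform of \eqref{pert} leads to the first of the two operators
\[
\mathcal L(\lambda)=P+N+\lambda\I+\lambda^{-1}\K,\qquad\mathcal L_0(\lambda)=\mathcal L(\lambda)-P_1.
\]

\subsection{Localization}

For an operator $B$ we write $B^a=e^{az}Be^{-az}$.

\begin{lemma}\label{weights}
There exist universal $\delta_0,a_0\in(0,1/10)$ such that $\mathcal L(\lambda)$ and $\mathcal L_0(\lambda)$ are invertible for all $\lambda$ in
\[
\Lambda=\{\lambda\ne0:|\arg\lambda|<\pi/2+2\delta_0\}.
\]
Their inverses $M$ and $M_0$ satisfy $\|M^a\|\ls1$ for $|a|\le a_0\min\{1,|k|\}$, and $\|M_0^a\|\ls1$ for $|a|\le a_0$.
\end{lemma}

\begin{proof}
We write $O(a_0)$ for an operator of norm $\ls a_0$.

Step 1 -- Conjugating the factors

Let $|a|\le a_0$, $b=|k|+1/2$, and $C_a=1+aH_{b-a}=1+O(a_0)$. The identity $H_{b-a}-H_b=aH_{b-a}H_b$ gives $H_{b-a}=C_aH_b$ and $C_a^{-1}=1-aH_b$. We have
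\[
T_2Y=H_b\rb^{1/2}\big((1+|k|)y_3-ik\cdot y_*\big)-\rb^{1/2}y_3,
\]
and so \eqref{conj} yields
\[
T_1^a=C_aT_1,\qquad T_2^aY=C_a\rb^{1/2}(Dv+av_3).
\]
The operators $\I,\K,N$ are built from the components of $T_1,T_2$ and their adjoints, so conjugation changes them by $O(a_0)$. By \eqref{P1} and Schur's test, the same is true of $P$ when $|a|\le a_0|k|$.

When $\lambda$ is small we need more than this for $T_2^a$. Set $h=ik\cdot E_{1+a}v_*$. From $E_1Dv=v_3-ik\cdot E_1v_*$ and $(1+aE_1)E_{1+a}=E_1$ we get
\[
Dv+av_3=(1+aE_1)(Dv+ah).
\]
Moreover, $\|h\|\ls\|Y\|$ and $|\av h|\ls|k|\|\rb^{1/2}v\|\ls|k|\|Y\|$. By Lemma \ref{bog} and \eqref{zk}, there is an operator $Q_a$ with $\|Q_a\|\ls1$ and $\rb^{1/2}h=T_2Q_aY$. Hence
\begin{equation}\label{factor}
T_2^a=C_a(1+aE_{1/2})T_2S_a,\qquad S_a=1+aQ_a.
\end{equation}

Step 2 -- Coercivity

Let $|\lambda|\le1$ and $|a|\le a_0\min\{1,|k|\}$. Since $(T_2^*)^a=(T_2^{-a})^*$, the factorization \eqref{factor} gives
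\begin{equation}\label{coer}
(S_{-a}^*)^{-1}\mathcal L^aS_a^{-1}=P+N+\lambda\I+O(a_0)+\lambda^{-1}T_2^*(1+O(a_0))T_2.
\end{equation}
Choose $|\phi|\le4\delta_0$ with $|\arg(e^{i\phi}\lambda^{-1})|\le\pi/2-2\delta_0$. Then
\[
\operatorname{Re}e^{i\phi}(P+N+\lambda\I)\ge\min\{\mu_0,\kappa_0\}-C\delta_0,
\]
and $e^{i\phi}$ times the last term of \eqref{coer} has nonnegative real part when $Ca_0\le\sin2\delta_0$. We fix $\delta_0$ small and then $a_0$ small. The Lax--Milgram lemma gives $\|(\mathcal L^a)^{-1}\|\ls1$.

For $|\lambda|\ge1$ we have
\[
\mathcal L^a=P+N+\lambda^{-1}\K+O(a_0)+\lambda T_1^*(1+O(a_0))T_1,
\]
and the same argument applies with $\lambda$ and $\lambda^{-1}$ interchanged. The restriction $|a|\le a_0|k|$ was used only for $P_1$, so it is not needed for $\mathcal L_0$. On the half-line one of the spaces $L^2$ and $e^{-az}L^2$ contains the other. The inverses in the two spaces therefore agree on the smaller one, which shows that $(\mathcal L^a)^{-1}=M^a$, and likewise for $M_0$.
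\end{proof}

\begin{proposition}\label{local}
We have $\sup_{\lambda\in\Lambda}\|1_{K_i}M(\lambda)1_{K_j}\|\le d_{i-j}$.
\end{proposition}

\begin{proof}
Lemma \ref{weights} gives this bound for $M_0$, with $d_j=Ce^{-a_0|j|}$. It also gives it for $M$ if $|k|\ge1$ or $k=0$. For $0<|k|<1$ we expand
\[
M=M_0-M_0P_1M_0+M_0(P_1MP_1)M_0.
\]
As $P_1$ is almost diagonal, it suffices to treat $P_1MP_1$.

Partition $(0,\infty)$ into intervals $O$ of length $1/|k|$. By \eqref{P1}, the Hilbert--Schmidt norms of $1_{K_i}P_11_O$ and $1_OP_11_{K_i}$ are $\ls|k|^{1/2}e^{-|k|\dist(K_i,O)}$. By Lemma \ref{weights}, $\|1_OM1_{O'}\|\ls e^{-a_0|k|\dist(O,O')}$. Summing over $O$ and $O'$, we obtain
\[
\|1_{K_i}P_1MP_11_{K_j}\|\ls|k|e^{-a_0|k||i-j|},
\]
and the right side is a profile.
\end{proof}

\subsection{Bounded variation}

For a holomorphic operator-valued function $m$ on $\Lambda$, define
\[
|||m|||=\sup_\Lambda\|m\|+\sum_{n\ge0}\sup_{\Lambda_n}\|\lambda\p_\lambda m\|,\qquad\Lambda_n=\{\lambda\in\Lambda:e^{-n-1}\le|\lambda|\le e^{-n}\}.
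\]
We call $m$ \emph{admissible} on $\mathsf H^r$ if $|||\chi_im\chi_j|||\le d_{i-j}$, with operator norms taken on $\mathsf H^r$. Sums and products of admissible symbols are admissible. Admissibility may be checked separately for $|\lambda|\le1$ and for $|\lambda|\ge1$, and in the second region only the supremum is involved. The scalar $\lambda$ is admissible in the first region, and $\lambda^{-1}$ is admissible in the second.

\begin{proposition}\label{bv}
The symbol $M$ is admissible on $\mathsf H^0$.
\end{proposition}

\begin{proof}
We have $\lambda\p_\lambda M=M(\lambda^{-1}\K-\lambda\I)M$. By Proposition \ref{local}, the blocks of $\lambda M\I M$ are bounded by $e^{-n}d_{i-j}$ on $\Lambda_n$, which is summable in $n$.

To treat the other term, let $\lambda\in\Lambda_n$ with $n\ge0$. Let $F$ and $\tilde F$ have norm one and be supported in $K_j$ and $K_i$, respectively. Put $Y=MF$, $\tilde Y=M^*\tilde F$, $s=Dv$, and $\tilde s=D\tilde v$. We must estimate
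\[
(\lambda^{-1}M\K MF,\tilde F)=\lambda^{-1}\int_0^\infty\rb s\overline{\tilde s}.
\]

Step 1 -- Separating the mass of the column

Let $w=E_1s$ and $\psi=s-w=-w'$, so that $w(0)=\av s$. Since $\rb|s|^2=\rb|\psi|^2-(\rb|w|^2)'$, integration and polarization give
\begin{equation}\label{hardy}
\int_0^\infty\rb s\overline{\tilde s}=\av s\overline{\av{\tilde s}}+\int_0^\infty\rb\psi\overline{\tilde\psi}.
\end{equation}
We estimate $\psi$ through $\omega=(1-2E_2)s$. The identity $E_1E_2=E_1-E_2$ shows that
\begin{equation}\label{psi}
\psi=(1+E_1)\omega.
\end{equation}

Step 2 -- Two bounds for $\omega$

On the one hand, $\omega=-E_2v_3'-(1-2E_2)\dv v$ is an almost diagonal image of $Y$. Hence $\|\omega\|_{K_l}\le d_{l-j}$.

On the other hand, the equation $\mathcal LY=F$ gives
\begin{equation}\label{Phi}
\Phi:=\lambda^{-1}\K Y=F-(P+N+\lambda\I)Y,\qquad\|\Phi\|_{K_l}\le d_{l-j}.
\end{equation}
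The fourth component of $\Phi$ vanishes, and we drop it. Pairing $\Phi$ with $\mathcal Rh$ for arbitrary $h\in L^2$, and with $(|k|+\p_z)\zeta_k$, we find
\begin{gather}
\lambda^{-1}\rb\big(s-1_{|k|\le1}\av{\beta s}\big)=\mathcal R^*\Phi,\label{dual1}\\
\lambda^{-1}|k|\av{\beta s}=\big(\Phi,(|k|+\p_z)\zeta_k\big)\quad\text{for }0<|k|\le1.\label{dual2}
\end{gather}
We apply $1-2E_1$ to \eqref{dual1}. This operator annihilates $\rb$, and $E_1\rb=\rb E_2$ as operators. Hence $\lambda^{-1}\rb\omega=(1-2E_1)\mathcal R^*\Phi$. Together with the first bound, this gives
\begin{equation}\label{omega}
\|\omega\|_{K_l}\le\min\{1,e^{l-n}\}\,d_{l-j}.
\end{equation}
By \eqref{conj} and \eqref{psi}, $\|\rb^{1/2}\psi\|\le3\|\rb^{1/2}\omega\|$. Therefore
\begin{equation}\label{psib}
e^{n/2}\|\rb^{1/2}\psi\|\le\sum_le^{-|l-n|/2}d_{l-j}\le d_{n-j}.
\end{equation}

Step 3 -- Two bounds for $\av s$

By \eqref{mass}, $|\av s|\le|k|\av{|Y|}\le|k|d_{-j}$. For a second bound, note that $s-\av s=\psi-\int_0^z\psi$. Then \eqref{psi} and \eqref{omega} give
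\[
e^{n/2}|\av{\beta s}-\av s|\ls e^{n/2}\|\psi\|_{K_0}\le\sum_{l\ge0}e^{-l/2}e^{-|l-n|/2}d_{l-j}\le e^{-n/4}d_{-j}.
\]
We also have $\min\{1,|k|\}|\av{\beta s}|\le e^{-n}d_{-j}$, by \eqref{dual2} if $|k|\le1$ and by \eqref{dual1} if $|k|>1$. Altogether,
\begin{equation}\label{meanb}
e^{n/2}|\av s|\le\gamma_nd_{-j},\qquad\gamma_n=e^{-n/4}+1_{0<|k|\le1}\min\{|k|e^{n/2},|k|^{-1}e^{-n/2}\}.
\end{equation}
Note that $\sum_{n\ge0}\gamma_n^2\ls1$ uniformly in $k$.

Step 4 -- Summation

The adjoint of $\mathcal L(\lambda)$ is obtained by replacing $(\lambda,N)$ by $(\bar\lambda,-N)$. Hence \eqref{psib} and \eqref{meanb} hold for $\tilde s$, with $i$ in place of $j$. By \eqref{hardy},
\[
\sum_{n\ge0}\sup_{\Lambda_n}\|1_{K_i}\lambda^{-1}M\K M1_{K_j}\|\ls d_{-i}d_{-j}+\sum_{n\ge0}d_{n-i}d_{n-j}\le2\sum_{n\in\mathbb Z}d_{n-i}d_{n-j}.
\]
The last sum is a profile in $i-j$.
\end{proof}

\subsection{The vertical derivative}

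We now gain one derivative. For the vertical velocity we use the combination of the continuity and momentum equations introduced by Matsumura and Nishida \cite{MN}.

\begin{proposition}\label{reg}
The symbol $M$ is admissible on $\mathsf H^1$.
\end{proposition}

\begin{proof}
Let $F\in\mathsf H^1$, $f=(|k|-\p_z)F$, $Y=MF$, and $s=Dv$. Since $Y'=U''+|k|U'$, Proposition \ref{bv} leaves only $U''$ to be estimated. By \eqref{diff},
\begin{equation}\label{odes}
\begin{split}
\mu_0v_*''&=\lambda\rb v_*+ik\lambda^{-1}\rb s+g_*,\\
(\nu_0+\lambda^{-1}\rb)s'&=-\lambda\rb v_3+g_3,\qquad v_3''=v_3'-ik\cdot v_*'-s',\\
\kappa_0\tau''&=c_v\lambda\rb\tau+g_4,
\end{split}
\end{equation}
where
\begin{align*}
g_*&=\mu_0|k|^2v_*-(\nu_0-\mu_0)ik\dv v+ik\rb\tau-f_*,\\
g_3&=f_3+\nu_0v_3'-\mu_0ik\cdot v_*'-\mu_0|k|^2v_3-(\rb\tau)',\\
g_4&=\kappa_0|k|^2\tau+\rb\dv v-f_4.
\end{align*}
Each $g$ is the image of $(F',(1+|k|)F)$ under a symbol that is admissible on $\mathsf H^0$. On $\Lambda$ we have $|\nu_0\lambda+\rb|\gtrsim|\lambda|+\rb$. In particular, $U\in H^2_{\rm loc}([0,\infty))$.

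Step 1 -- The region $|\lambda|\le1$

The function $p=(\nu_0+\lambda^{-1}\rb)^{-1}$ is bounded, and $|\lambda\p_\lambda p|\ls e^{-|l-n|}$ for $z\in K_l$ and $\lambda\in\Lambda_n$. So multiplication by $p$ is admissible on $\mathsf H^0$. By \eqref{Phi}, so is the map $F\mapsto\Phi$. By \eqref{dual1} and \eqref{dual2}, $k\lambda^{-1}\rb s$ is the image of $(1+|k|)\Phi$ under an almost diagonal operator that does not depend on $\lambda$. Thus \eqref{odes} expresses $U''$ as an admissible image of $(F',(1+|k|)F)$.

Step 2 -- The region $|\lambda|\ge1$

Let $F$ be supported in $[j-1,j+1]$ with $\|F\|_{\mathsf H^1}\le1$. By \eqref{odes}, each component $w$ of $U$ satisfies
\[
-w''+\lambda p\rb w=g,\qquad w(0)=0,\qquad\|g\|_{K_l}+\|w'\|_{K_l}+\|\rb w\|_{K_l}\le d_{l-j},
\]
where $p$ is a positive constant or $(\nu_0+\lambda^{-1}\rb)^{-1}$. It suffices to show that $\|\lambda\rb w\|_{K_l}\le d_{l-j}$. This is immediate when $|\lambda|$ is below any fixed universal constant.

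For larger $|\lambda|$ we have $|p|\gtrsim1$ and $|\arg p|\le\delta_0$. We multiply the equation by $e^{-i(\arg\lambda)/2}\chi_l^2\bar w$, integrate, and take real parts. Dropping the nonnegative term that contains $\chi_l^2|w'|^2$, we obtain
\[
|\lambda|e^{-l}\|\chi_lw\|^2\ls\big(\|\chi_lg\|+\|\chi_l'w'\|\big)\|\chi_lw\|,
\]
which gives the claim. Finally, the blocks of $M$ are holomorphic with values in $\mathsf H^0$ and bounded in $\mathsf H^1$, so they are holomorphic as operators on $\mathsf H^1$.
\end{proof}

\section{The linear evolution}\label{sec_lin}

We now solve \eqref{pert} with prescribed right-hand sides.

\begin{theorem}\label{linear}
There is a linear operator that assigns to $(\sigma_0,U_0,G^1,G^2,G^3)$ a solution of \eqref{pert} with
\[
\|(\sigma,U)\|_{\mathcal E}+\|\p_t\sigma\|_{\mathcal S}+\|\rb\p_tU\|_\F\ls\|e^{-t}\sigma_0\|_{\mathcal S}+\|e^{-t}U_0\|_{\mathcal V}+\|G^1\|_{\mathcal S}+\|(G^2,G^3)\|_\F.
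\]
\end{theorem}

\begin{proof}
Step 1 -- Reduction

By Lemma \ref{prod}, the pair $e^{-t}(\sigma_0,U_0)$ obeys the stated estimate, and the left side of \eqref{pert} maps it into $\mathcal S\times\F\times\F$. Subtracting it, we may assume that the initial data vanish. Write $G^1=D\zeta+h_0(t)$ as in Lemma \ref{bog}, and define $\Psi,F\in Z^1_\T$ by
\[
\Psi=\big((|k|+\p_z)\zeta,0\big),\qquad(|k|-\p_z)F=(G^2,G^3).
\]
We will construct $Y,\Pi\in Z^1_\T$ such that
\begin{equation}\label{integral}
\I Y(t)=\int_0^t\big(F-\Pi-(P+N)Y\big),\qquad\Pi(t)=\K\int_0^t(Y+\Psi).
\end{equation}
Given these, set $U=HY\in\mathcal V$ and $\sigma=\int_0^t(Dv+G^1)$. Then $\p_t\sigma\in\mathcal S$ and $\sigma\in W_\B$. By \eqref{diff}, we have $(\rb\nabla\sigma,0)=(|k|-\p_z)\Pi\in\F$. Applying $|k|-\p_z$ to the first equation of \eqref{integral} gives the remaining equations of \eqref{pert}, the initial condition for $U$, and the bound for $\rb\p_tU$.

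Step 2 -- The symbols

In this step a tilde denotes the Laplace transform in time. The transform of \eqref{integral} is solved by
\[
\tilde Y=M\tilde F-\lambda^{-1}M\K\tilde\Psi,\qquad\tilde\Pi=\lambda^{-1}\K(\tilde Y+\tilde\Psi).
\]
By Proposition \ref{reg}, the symbol $m:(\tilde F,\tilde\Psi)\mapsto(\tilde Y,\tilde\Pi)$ is admissible on $\mathsf H^1$ in the region $|\lambda|\ge1$. It is also admissible for $|\lambda|\le1$, because
\[
\lambda^{-1}M\K=1-M(P+N+\lambda\I),\qquad\tilde\Pi=\tilde F-(P+N+\lambda\I)\tilde Y.
\]
Using the operators of Lemma \ref{mult}, we define
\[
(Y,\Pi)=\sum_{i,j}\chi_i\,(\chi_im\chi_j)(\p_t)\,\chi_j(F,\Psi).
\]
At each frequency this gives
\[
\|\chi_i(Y,\Pi)\|_{\T(\mathsf H^1)}\le\sum_jd_{i-j}\|\chi_j(F,\Psi)\|_{\T(\mathsf H^1)}.
\]
The symbols are continuous in $k\ne0$, so the result is measurable in $k$. Taking the norms of $\mathfrak s$ and $\Gamma$ yields $\|(Y,\Pi)\|_{Z^1_\T}\ls\|(F,\Psi)\|_{Z^1_\T}$. The equations \eqref{integral} hold by the uniqueness of Laplace transforms. For real data we take the real part of $(\sigma,U)$.
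\end{proof}

\section{Proof of main results}\label{sec_proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Step 1 -- Global existence

Compose the map $G$ of Lemma \ref{nonlin} with the solution operator of Theorem \ref{linear}. For a small universal $\delta$, the composition has Lipschitz constant at most $1/2$ on the closed ball of radius $\delta$ in $\mathcal E$. By Lemma \ref{data}, it sends $0$ to an element of norm $\ls\ep$. If $\ep_0$ is small, it therefore has a fixed point, which solves \eqref{pert}--\eqref{G} and satisfies
\begin{equation}\label{bound}
\|(\sigma,U)\|_{\mathcal E}+\|\p_t\sigma\|_{\mathcal S}+\|\rb\p_tU\|_\F\ls\ep.
\end{equation}
Integrating the first equation of \eqref{pert} in time recovers the second expression for $\sigma$ in \eqref{sigma}.

By \eqref{bound}, $\nabla\xi$ is continuous and $|\xi|+|\nabla\xi|\ls\ep$. Extend $\xi$ by zero to $z<0$. Then $X(t)$ is a small Lipschitz perturbation of the identity that fixes the lower half-space, so it is a bi-Lipschitz diffeomorphism of $\Omega$. Define $(\rho,u,\theta)$ by $(\rho,u,\theta)\circ X=(\rho_0/J,v,1+\tau)$. The chain rule shows that this triple has the required local regularity and solves \eqref{nsf}.

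For $r\ge2$ with conjugate exponent $r'$, the Hausdorff--Young and Minkowski inequalities give
\[
\|\nabla U(t)\|_{L^r(\Omega)}\ls\big\|\,\|\widehat{\nabla U}(t,k)\|_{L^r(0,\infty)}\big\|_{L^{r'}(\Gamma)}.
\]
For each $r>2$ the right side is bounded in time, so \eqref{class1} holds. Condition \eqref{class2} follows from the definition of $\mathfrak s$ and dominated convergence in $k$.

Step 2 -- Decay

By Lemma \ref{prod}, the norms of $U$ and $\nabla U$ in $\T(L^\infty(\Omega))$ are $\ls\ep$. This implies \eqref{dec1}, because
\[
\sum_{n\ge0}e^n\sup_{l\ge n}[f]_l\ls\sum_{l\ge0}e^l[f]_l.
\]

We turn to the density, and write $\vartheta(t)=\ep\log(2+t)/(1+t)$. Since $\rb\nabla\sigma\in Z_\T$, we have, uniformly in $x_*$,
\begin{equation}\label{vert}
\sup_z\rb|\sigma-\av\sigma|+\av{|\sigma-\av\sigma|}\ls\av{|\p_z\sigma|}\ls\frac\ep{1+t}.
\end{equation}
The bounds for $e^{-t}\sigma_0$ and $\p_t\sigma$ in $\mathcal S$, and for $\rb\nabla\sigma$ in $Z_\T$, provide a function $a$ with $\|a\|_\Gamma\ls\ep$ and
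\[
|\av{\hat\sigma(t,k)}|\le a(k)\min\Big\{|k|,\frac1{(1+t)|k|}\Big\}\quad\text{for }k\ne0.
\]
By the definition of $\|\cdot\|_\Gamma$, the integral of $a$ over $\{0<|k|\le2^{-l}\}$ is $\ls\ep2^{-l}$. Summing over dyadic shells, we find
\begin{equation}\label{hor}
\int_{k\ne0}|\av{\hat\sigma(t,k)}|\,dk\ls\frac\ep{1+t}+\ep\sum_{l\ge0}\min\Big\{4^{-l},\frac1{1+t}\Big\}\ls\vartheta(t).
\end{equation}

Let $\sigma_\infty=1-1/r_\infty$, which is zero on $\mathbb R^2$. On the torus, \eqref{sigma} gives $\int_\Omega\rho_0\sigma=\int_\Omega(\rho_0-\rb)$, so $\sigma_\infty$ is the mean of $\sigma(t)$ with weight $\rho_0$. By \eqref{vert} and \eqref{hor}, the zero mode $\av{\hat\sigma(t,0)}$ differs from this mean by $O(\vartheta(t))$. In both geometries we conclude that $\rb|\sigma-\sigma_\infty|\ls\vartheta(t)$. This gives the second bound in \eqref{dec2}, because
\[
(\rho-r_\infty\rb)\circ X=r_\infty\rho_0J^{-1}(\sigma-\sigma_\infty).
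\]
In particular, $\sigma\to\sigma_\infty$ pointwise. Integrating the inequality $|\p_t\sigma|=|(1-\sigma_0)\mathcal Q|\ls\varphi$ over $(t,\infty)$ then gives the first bound in \eqref{dec2}.

Step 3 -- Uniqueness

Consider another strong solution on $[0,T]$ with the same data, and mark its Lagrangian variables with a tilde. Its flow is bi-Lipschitz and has bounded displacement, and it satisfies \eqref{divform} weakly. In this step $C'$ denotes constants that may depend on this solution and on $T$.

Let $V=U-\tilde U$, $\Xi=\xi-\tilde\xi$, and $w=\rb+|\nabla U|+|\nabla\tilde U|$. We subtract the two copies of \eqref{divform}, keeping the coefficients of the first solution in front of $\nabla V$. The result is
\[
\rho_0\operatorname{diag}(1,1,1,c_v)\p_tV-\operatorname{diag}(L,\kappa_0\Delta)V=\dv g_1+g_2,
\]
where
\[
|g_1|\le C\ep|\nabla V|+C'(|\nabla\Xi|+w|V|),\qquad|g_2|\le C'w(|\nabla V|+|\nabla\Xi|+w|V|).
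\]

Let $\phi=1$ on the torus. On $\mathbb R^2$, let $\phi=(1+|x|)^{-\gamma}$ with a small universal $\gamma>0$. Then $\phi\nabla V\in L^2((0,T)\times\Omega)$. This follows from \eqref{class2} in the first case, and from \eqref{class1} with $r$ close to $2$ in the second. Moreover, $|\nabla\phi|\le\gamma\phi/z$, and $\phi$ is nonincreasing in $z$. Hardy's inequality thus gives $\|\phi V/z\|_{L^2}\le2\|\phi\nabla V\|_{L^2}$. By \eqref{class2}, for each $\eta>0$ there is a $C'_\eta$ with $w^2\le\eta z^{-2}+C'_\eta\rb$, and hence
\[
\|\phi wV\|_{L^2}^2\le4\eta\|\phi\nabla V\|_{L^2}^2+C'_\eta\|\phi\rb^{1/2}V\|_{L^2}^2.
\]

We test the equation with $\phi^2V$. This is justified by cutting off at large $|x|$, since Hardy's inequality makes the cutoff errors tend to zero. For small $\gamma$, $\ep_0$, and $\eta$ we obtain
\[
\|\phi\rb^{1/2}V(t)\|_{L^2}^2+\int_0^t\|\phi\nabla V\|_{L^2}^2\le C'\int_0^t\big(\|\phi\rb^{1/2}V\|_{L^2}^2+\|\phi\nabla\Xi\|_{L^2}^2\big).
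\]
Since $\|\phi\nabla\Xi(t)\|_{L^2}^2\le T\int_0^t\|\phi\nabla V\|_{L^2}^2$, Gronwall's inequality gives $V=0$. The flows and the densities then agree as well.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

We show that an oscillation of the density at height $2\log t$ is still present at time $t$.

\begin{proof}
Choose $b\in C_c^\infty(\Sigma)$ equal to one on a disc $B$. For small $\eta>0$, let $\rho_0=\rb e^{q_0}$ with
\[
q_0=\eta\,b(x_*)(1+z)^{-\alpha}\sin z.
\]
Since $\alpha>3/2$, the quantity \eqref{eps} is $O(\eta)$, and Theorem \ref{main} applies. By \eqref{bound} and the definition of $\mathfrak s$,
\[
|\nabla\xi(t,x)|\le\int_0^\infty|\nabla v(t',x)|\,dt'\ls\frac1{1+z}.
\]
Thus $q=\log(\rho/\rb)\circ X$ satisfies
\begin{equation}\label{q}
q=q_0+\xi_3-\log J=q_0+D\xi+O\big((1+z)^{-2}\big).
\end{equation}

The viscosities are constant, so $J\mathbb S_\A\A=\mathbb S(1,\nabla v)+O(|\nabla\xi||\nabla v|)$. Integrating the first equation of \eqref{divform} in time gives
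\begin{equation}\label{Lxi}
L\xi=\dv g_1+g_2,\qquad|g_1|+|g_2|\ls(1+z)^{-2}+(1+t)e^{-z}.
\end{equation}
We also have the identity
\begin{equation}\label{biharm}
\mu_0\Delta^2\xi=\Big(\Delta-\frac{\nu_0-\mu_0}{\nu_0}\nabla\dv\Big)L\xi.
\end{equation}

Fix a nonzero $\phi\ge0$ in $C_c^\infty(B\times(0,\pi))$. For large $t$, choose $h\in2\pi\mathbb N$ with $2\log t\le h<2\log t+2\pi$, and let $\phi_h(x)=\phi(x-he_3)$. We use \eqref{Lxi} and \eqref{biharm} and move all derivatives onto $\phi_h$. This gives $\int_\Omega D\xi\,\Delta^2\phi_h=O(h^{-2})$. Since $\int_\Omega\Delta^2\phi_h=0$, it follows from \eqref{q} that
\[
\int_\Omega(q(t)-\log r_\infty)\Delta^2\phi_h=\int_\Omega\phi_h\Delta^2q_0+O(h^{-2})=\eta h^{-\alpha}\int_\Omega\phi\sin z+O(h^{-2}).
\]
As $\alpha<2$, we conclude that $\|q(t)-\log r_\infty\|_{L^\infty}\ge c(\log t)^{-\alpha}$ for large $t$, which proves the first bound. The second follows because $q\to\log r_\infty$ and $\p_tq=(u_3-\dv u)\circ X$.
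\end{proof}

\appendix

\section{Analytic tools}

The following lemma converts the estimates of Section \ref{sec_res} into estimates in time. Its first step is the usual maximal regularity argument in H\"older spaces; compare \cite{Lu}.

\begin{lemma}\label{mult}
Let $m$ be holomorphic on $\Lambda$, with values in the bounded operators between two Banach spaces, and suppose that $|||m|||<\infty$. For each $f\in\T$ there is a function $g=m(\p_t)f$ whose Laplace transform is $m$ times that of $f$, and
\[
\|g\|_\T\ls|||m|||\,\|f\|_\T.
\]
\end{lemma}

\begin{proof}
Assume that $|||m|||=1$. Let $\mathcal C_r$ be the upward oriented contour formed by the arc $|\lambda|=r$, $|\arg\lambda|\le\pi/2+\delta_0$, and the two radial half-lines issuing from its endpoints. The function
\[
\mathsf k(t)=\frac1{2\pi i}\int_{\mathcal C_r}e^{\lambda t}m(\lambda)\frac{d\lambda}\lambda
\]
does not depend on $r$, and its Laplace transform is $m(\lambda)/\lambda$ by Cauchy's formula. Taking $r=1/t$ gives $\|\mathsf k^{(p)}(t)\|\ls t^{-p}$ for $p=0,1,2$. We extend $\mathsf k$ and $f$ by zero to negative times and set $g=\p_t(\mathsf k*f)$.

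To estimate $[g]_n$, we use a smooth cutoff to split $f=f_1+f_2$, where $f_1=0$ for $t\le e^{n-2}$ and $f_2=0$ for $t\ge e^{n-1}$. We split $g=g_1+g_2$ accordingly.

Step 1 -- The recent past

Let $A_n=[f]_{n-2}+[f]_{n-1}+[f]_n$. On $(-\infty,e^{n+1}]$ the $C^{1/2}$ seminorm of $f_1$ is $\ls e^{-n/2}A_n$. Write $\mathsf k=\sum_{l\in\mathbb Z}\mathsf k_l$, with $\mathsf k_l$ supported in $(e^{l-1},e^{l+1})$ and $\|\mathsf k_l^{(p)}\|\ls e^{-pl}$. The derivatives of $\mathsf k_l$ have integral zero, so on $I_n$ we have
\[
\|\mathsf k_l'*f_1\|\ls e^{(l-n)/2}A_n,\qquad\|\mathsf k_l''*f_1\|\ls e^{-(l+n)/2}A_n.
\]
The terms with $l\ge n+2$ vanish on $I_n$. Hence $g_1=\sum_l\mathsf k_l'*f_1$ converges uniformly there. Since $\sum_l\min\{e^{l/2},|t-t'|e^{-l/2}\}\ls|t-t'|^{1/2}$, we obtain $[g_1]_n\ls A_n$.

Step 2 -- The distant past

For $l\in\mathbb Z$, let $\mathfrak m_l$ be the supremum of $\|\lambda\p_\lambda m\|$ over $e^{-l-1}\le|\lambda|\le e^{-l}$, $|\arg\lambda|\le\pi/2+\delta_0$. Then $\sum_{l\ge0}\mathfrak m_l\le1$, and $\mathfrak m_l\ls1$ for all $l$ by Cauchy's estimate. An integration by parts gives
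\[
t\mathsf k'(t)=-\frac1{2\pi i}\int_{\mathcal C_r}e^{\lambda t}\p_\lambda m\,d\lambda.
\]
We take $r=e^{-n}$ in this formula and in its time derivative. For $e^{n-1}\le t\le e^{n+1}$ this yields
\[
t\|\mathsf k'(t)\|+t^2\|\mathsf k''(t)\|\ls B_n:=\sum_{l\le n}e^{l-n}\mathfrak m_l.
\]
Only these values of $\mathsf k'$ enter $g_2=\mathsf k'*f_2$ on $I_n$. Therefore
\[
[g_2]_n\ls e^{-n}B_n\int_0^{e^n}\|f\|\ls\min\{1,e^{-n}\}B_n\|f\|_\T.
\]
Since $\sup_nB_n+\sum_{n\ge0}B_n\ls1$, the two steps together give $\|g\|_\T\ls\|f\|_\T$. Finally, $(\mathsf k*f)(0)=0$, so the Laplace transform of $g$ is as stated.
\end{proof}

\end{document}
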